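\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\Zero}{\textsc{Zero}}
\newcommand{\Copy}{\textsc{Copy}}
\newcommand{\Switch}{\textsc{Switch}}

\begin{document}

\title{On the range of hardness for recognizing\\ triangular line graphs and their generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangular line graph of a graph $G$ has a vertex for each edge of $G$, with two vertices adjacent when the edges lie in a common triangle. Anand, Escuadro, Gera, Hartke, and Stolee proved that recognizing these graphs is NP-complete, and left open the same question for Gallai graphs and for several generalizations. We show that recognition of triangular line graphs is NP-complete for planar graphs of maximum degree four, and that this degree is best possible. More generally, recognition of $k$-anti-Gallai graphs is NP-complete for $2k$-regular graphs when $k\ge2$, and is trivial below degree $2k$. We also settle all the cases left open: recognition of $k$-in-$\ell$ graphs is NP-complete whenever $2\le k<\ell$, and recognition of $k$-Gallai graphs, including ordinary Gallai graphs, is NP-complete whenever $k\ge2$. All other values of the parameters give polynomial problems.
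\end{abstract}

\section{Introduction}

A graph can be tested for being a line graph in linear time (Lehot~\cite{lehot}, Roussopoulos~\cite{rouss}). The edges of the line graph $L(G)$ are of two kinds, according to whether two incident edges of $G$ span a triangle. Keeping only one kind gives two further operators, and these are much harder to invert.

\begin{definition}[Triangular Line Graph, Gallai Graph]
The \emph{triangular line graph} $T(G)$ and the \emph{Gallai graph} $\Gamma(G)$ both have vertex set $E(G)$. Two edges with a common end are adjacent in $T(G)$ if they lie in a triangle of $G$, and are adjacent in $\Gamma(G)$ otherwise.
\end{definition}

These operators go back to Gallai~\cite{gallai}. The first is also called the anti-Gallai operator, and the name used here is due to Jarrett~\cite{jarrett}. Both extend from edges to larger cliques (see Le~\cite{le} and Prisner~\cite{prisner}). A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

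\begin{definition}[$k$-in-$\ell$ Graph, $k$-Gallai Graph]
The graphs $\Phi_{k,\ell}(G)$ and $\Gamma_k(G)$ have the $k$-cliques of $G$ as vertices. Two distinct $k$-cliques are adjacent in $\Phi_{k,\ell}(G)$ if some $\ell$-clique contains both. They are adjacent in $\Gamma_k(G)$ if they share $k-1$ vertices and their union is not a clique. Graphs isomorphic to some $\Phi_{k,\ell}(G)$, $\Phi_{k,k+1}(G)$, or $\Gamma_k(G)$ are called \emph{$k$-in-$\ell$ graphs}, \emph{$k$-anti-Gallai graphs}, or \emph{$k$-Gallai graphs}, respectively.
\end{definition}

Thus $T=\Phi_{2,3}$ and $\Gamma=\Gamma_2$. Le~\cite{le} characterized the $k$-Gallai and $k$-anti-Gallai graphs, but his conditions do not give efficient algorithms. The first hardness result is the following.

\begin{theorem}[Anand, Escuadro, Gera, Hartke, Stolee, \cite{aeghs}]\label{thm:old}
The recognition problem for triangular line graphs is NP-complete, even for graphs in which every edge lies in exactly one triangle.
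\end{theorem}

Their construction has vertices of degree at least six and does not address planarity. Their paper closes with the cases of Gallai, $k$-Gallai, $k$-anti-Gallai, and $k$-in-$\ell$ graphs. Lakshmanan, Bujt\'as, and Tuza~\cite{lbt} later proved NP-completeness for $k$-anti-Gallai graphs, and for the related $k$-line graphs, for every $k\ge3$. Di Marco et al.~\cite{dimarco} did the same for $2$-intersection graphs of $3$-uniform hypergraphs. To our knowledge the other cases have remained open. Joos, Le, and Rautenbach~\cite{jlr} single out recognition as the main open problem on Gallai graphs. The $k$-Gallai graphs have also been studied as token sliding graphs of independent sets, by Avis and Hoang~\cite{ah} and by Hoang~\cite{hoang}.

We prove the following.
\begin{itemize}
\item Recognizing triangular line graphs is NP-complete for planar graphs of maximum degree four (Theorem~\ref{thm:planar}).
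\item For each $k\ge2$, recognizing $k$-anti-Gallai graphs is NP-complete for $2k$-regular graphs, and polynomial for graphs of maximum degree less than $2k$ (Theorem~\ref{thm:regular}). For $k=2$, planarity and regularity together make the problem polynomial (Proposition~\ref{prop:both}).
\item Recognizing $k$-in-$\ell$ graphs is NP-complete if $2\le k<\ell$, and polynomial otherwise (Theorem~\ref{thm:kl}).
\item Recognizing $k$-Gallai graphs is NP-complete for each $k\ge2$ (Theorem~\ref{thm:gallai}). Every graph is a $1$-Gallai graph.
\end{itemize}
None of the proofs uses Theorem~\ref{thm:old}.

We begin with an operation that raises the size of the cliques by one. We then study suns. The idea of storing a bit in the two preimages of a $7$-sun, and of copying or negating it by overlapping two suns, is taken from~\cite{aeghs}. A closed trail argument lets us replace the remaining gadgets of~\cite{aeghs} by planar ones of degree four. For $\ell\ge k+2$ we need a different reduction, since a preimage may then contain $(k+1)$-cliques that create no adjacency. That reduction also handles $k$-Gallai graphs for $k\geq3$. Gallai graphs are treated last, by a reduction from triangle decomposition.

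\section{Systems and Suspensions}

Graphs are finite and simple. We write $X+a$ and $X-a$ for adding and removing an element, $\square$ for the Cartesian product, and $Q_c$ for the $c$-dimensional cube. The parameters $k$ and $\ell$ are fixed. All our recognition problems are in NP: vertices of $G$ that lie in no $k$-clique may be deleted, so an $n$-vertex input needs a preimage with at most $kn$ vertices.

\begin{definition}[System, Realization]
Let $r\ge2$. An \emph{$r$-system} $\cS$ is a finite set of \emph{points} covered by a family of $r$-sets called \emph{blocks}. The graph $H(\cS)$ joins two points when they lie in a common block, and $\cS$ is \emph{connected} if $H(\cS)$ is.

A \emph{realization} of $\cS$ is an injective map $f$ from points to $(r-1)$-sets such that, for each block $\beta$, the sets $f(p)$ with $p\in\beta$ are the $(r-1)$-subsets of an $r$-set $f[\beta]$. We call $f[\beta]$ a \emph{facet}, and let $G_f$ be the union of the complete graphs on the facets. The realization is \emph{exact} if every $r$-clique of $G_f$ is a facet. It is \emph{flag} if every clique of $G_f$ is contained in a facet.
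\end{definition}

By injectivity, distinct blocks have distinct facets, and the facets of disjoint blocks share at most $r-2$ elements. If $f$ is flag, then the $(r-1)$-cliques of $G_f$ are the sets $f(p)$, the $r$-cliques are the facets, and there are no larger cliques.

Let $r\ge3$ and let $D$ be a triangle-free graph of maximum degree at most $r$. Form $D^+$ by attaching pendant edges until every vertex of $D$ has degree $r$. The $r$-system $\cS_r(D)$ has the edges of $D^+$ as points, and has one block for each vertex of $D$, consisting of the edges at that vertex. Hence $H(\cS_r(D))=L(D^+)$.

\begin{lemma}\label{lma:dictionary}
Let $k\ge2$ and $\cS=\cS_{k+1}(D)$.
\begin{enumerate}
\item[(a)] If $\cS$ has a flag realization, then $H(\cS)$ is a $k$-anti-Gallai graph.
\item[(b)] If $H(\cS)$ is a $k$-anti-Gallai graph, then $\cS$ has an exact realization.
\item[(c)] If $k=2$, then every exact realization of $\cS$ is flag.
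\end{enumerate}
\end{lemma}

\begin{proof}
A flag realization $f$ is an isomorphism from $H(\cS)$ to $\Phi_{k,k+1}(G_f)$, which gives (a).

For (b), let $f$ be an isomorphism from $H(\cS)$ to $\Phi_{k,k+1}(G)$. As $D^+$ is triangle-free, the blocks are the only $(k+1)$-cliques of $H(\cS)$, and each edge of $H(\cS)$ lies in just one block. So the $k$-subsets of any $(k+1)$-clique of $G$ correspond to a block. Every block arises in this way, because its edges must come from some $(k+1)$-clique of $G$. Hence $f$ is an exact realization.

For (c), it suffices to exclude a $4$-clique in $G_f$. Three of its triangles would be facets that pairwise share an edge, and these would give a triangle in $D$.
\end{proof}

\begin{definition}[Suspension]
The \emph{suspension} $\Sigma\cS$ of an $r$-system $\cS$ is the following $(r+1)$-system. It has two points $p^+,p^-$ for each point $p$ of $\cS$, and one point $\beta$ for each block $\beta$ of $\cS$. Each block $\beta$ of $\cS$ gives the two blocks
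\[
\beta^+=\{\beta\}\cup\{p^+:p\in\beta\}\qquad\text{and}\qquad \beta^-=\{\beta\}\cup\{p^-:p\in\beta\}.
\]
\end{definition}

If $\cS$ is connected, then so is $\Sigma\cS$. If $D$ is $r$-regular, then $\Sigma\cS_r(D)=\cS_{r+1}(D\bx K_2)$. The next lemma is in the spirit of the results on Cartesian products in~\cite{lbt}.

\begin{lemma}\label{lma:susp}
Let $\cS$ be a connected $r$-system, where $r\ge2$.
\begin{enumerate}
\item[(a)] If $\cS$ has a flag realization, then so does $\Sigma\cS$.
\item[(b)] If $g$ is a realization of $\Sigma\cS$, then $\cS$ has a realization $f$ with $f[\beta]=g(\beta)$ for every block $\beta$. If $g$ is exact, then $f$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a flag realization $f$ and new elements $a,b$. Put $g(\beta)=f[\beta]$, $g(p^+)=f(p)+a$, and $g(p^-)=f(p)+b$. Then $G_g$ is the join of $G_f$ with two nonadjacent vertices, so $g$ is flag.

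For (b), write $g[\beta^+]=g(\beta)+a_\beta$ and $g[\beta^-]=g(\beta)+b_\beta$, where $a_\beta\ne b_\beta$. Let $\beta$ and $\gamma$ be blocks with a common point $p$. The set $g(p^+)$ is an $r$-subset of $g[\beta^+]$ other than $g(\beta)$, so it contains $a_\beta$. Hence $a_\beta\in g[\gamma^+]$. The set $g(p^-)$ lies in $g[\gamma^-]$ and contains $r-1$ elements of $g(\beta)$. If $a_\beta$ were in $g[\gamma^-]$, then the facets of the disjoint blocks $\beta^+$ and $\gamma^-$ would share $r$ elements, which is impossible. So $a_\beta\in g[\gamma^+]\setminus g[\gamma^-]=\{a_\gamma\}$.

By connectivity, all the $a_\beta$ equal a single element $a$. Now $f(p)=g(p^+)-a$ defines a realization with $f[\beta]=g(\beta)$. Suppose that $g$ is exact and $K$ is an $r$-clique of $G_f$. Then $K+a$ is an $(r+1)$-clique of $G_g$, and so a facet. It contains $a$, so it is some $g[\beta^+]$, and $K=f[\beta]$.
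\end{proof}

\section{Suns and Closed Trails}

In this section and the next, $D$ is a triangle-free graph whose degrees are two or three, $r=3$, and $H_D=L(D^+)$. A \emph{preimage} of $H_D$ is a graph $G$ without isolated vertices, with edges labeled bijectively by the edges of $D^+$, whose triangles are exactly the triples of labels that meet at a vertex of $D$. This is the same as an exact realization of $\cS_3(D)$. By Lemma~\ref{lma:dictionary}, $H_D$ is a triangular line graph if and only if it has a preimage, and preimages contain no $K_4$. We refer to edges of $G$ by their labels. When $D$ is an $n$-cycle, $H_D$ is the \emph{$n$-sun} of~\cite{aeghs}.

\begin{definition}[Value]
Let $Z=u_0u_1\cdots u_{n-1}$ be a cycle of $D$, with indices modulo $n$. Let $e_i=u_{i-1}u_i$, and let $o_i$ be the third edge of $D^+$ at $u_i$. In a preimage, $e_i,e_{i+1},o_i$ form a triangle; let $c_i$ be the common end of $e_i$ and $e_{i+1}$. The \emph{value of $e_i$ on $Z$} is $0$ if $c_{i-1}=c_i$, and $1$ otherwise.
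\end{definition}

For an edge $e=uv$ of $D$, the triangles belonging to $u$ and $v$ form an induced copy of $K_4$ minus an edge, which we call the \emph{diamond} of $e$. Up to label-preserving isomorphism there are two possible diamonds, and the value of $e$ on any given cycle through $e$ tells them apart.

\begin{observation}\label{obs:share}
Let $Z$ and $Z'$ be cycles through $e$. If they part at both ends of $e$, then each of the two diamonds gives $e$ the same value on $Z$ and $Z'$. If they part at exactly one end of $e$, then each diamond gives $e$ different values on $Z$ and $Z'$.
\end{observation}

Indeed, the two other edges of a triangle through $e$ meet $e$ at opposite ends.

A cycle $Z$ of $D$ is a \emph{ring} if it has no chord and no vertex outside $Z$ has three neighbors on $Z$.

\begin{lemma}\label{lma:trail}
If some edge of a ring has value $1$, then the edges of value $1$ cannot be covered by three pairs of the form $\{e_i,e_{i+1}\}$.
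\end{lemma}

\begin{proof}
Both $c_{i-1}$ and $c_i$ are ends of $e_i$. So the sequence $c_0,c_1,\dots,c_{n-1},c_0$, with consecutive repetitions suppressed, is a closed trail in $G$ whose edges are those of value $1$. Suppose that these can be covered by three pairs. Partition them into at most three parts, each a single edge or a pair $\{e_i,e_{i+1}\}$. For each such pair, the edge $o_i$ joins $c_{i-1}$ to $c_{i+1}$, and we replace the pair by $o_i$.

The result is a nonempty closed trail with at most three edges, so it is a triangle. Its labels meet at a vertex $w$ of $D$. If $w$ is outside the ring, then it has three neighbors on the ring. If $w=u_i$, then the trail uses both $o_i$ and $e_i$. Neither is possible.
\end{proof}

\begin{corollary}\label{cor:rings}
In every preimage of $H_D$ the following hold.
\begin{enumerate}
\item[(a)] All edges of a ring of length $4$ have value $0$.
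\item[(b)] All edges of a ring of length $7$ have the same value.
\item[(c)] If $e_0$ has value $0$ on a ring of length $8$, then $e_3$ and $e_5$ have the same value.
\end{enumerate}
\end{corollary}

\begin{proof}
Three pairs cover a $4$-cycle, a $7$-cycle minus any edge, and an $8$-cycle minus $\{e_0,e_3\}$ or minus $\{e_0,e_5\}$. In each case Lemma~\ref{lma:trail} shows that if the omitted edges have value $0$, then all edges do.
\end{proof}

These are the only restrictions on the edges that we will use.

\begin{lemma}\label{lma:suns}
For $n\ge4$, the $n$-sun has a preimage with all values $0$. The $7$-sun has a preimage with all values $1$. The $8$-sun has a preimage in which the edges $e_i$ of one chosen parity have value $1$ and the other four have any prescribed values.
\end{lemma}

\begin{proof}
For the first claim take the wheel with spokes $e_0,\dots,e_{n-1}$. For the second take the squared cycle $C_7^2$ on $\mathbb Z_7$, whose triangles are the sets $\{i,i+1,i+2\}$, with $e_i=\{i,i+1\}$.

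For the third, take four disjoint edges $E_j$, $j\in\mathbb Z_4$. Choose ends $a_j$ and $b_j$ of $E_j$, which may be equal. Join $a_j$ to both ends of $E_{j+1}$, and join $b_{j+1}$ to both ends of $E_j$. No edge runs between $E_j$ and $E_{j+2}$, so the only triangles are the eight sets $E_j+b_{j+1}$ and $E_{j+1}+a_j$. Put $e_{2j}=E_j$ and $e_{2j+1}=a_jb_{j+1}$. Then $c_{2j}=a_j$ and $c_{2j+1}=b_{j+1}$. So $e_{2j+1}$ has value $1$, while $e_{2j}$ has value $0$ exactly when $a_j=b_j$. Shifting the indices gives the other parity.
\end{proof}

\section{Encoding a Planar Formula}

We first translate a formula into the three relations of Corollary~\ref{cor:rings}, and then build a graph from rings.

\subsection{Circuits}

\begin{definition}[Circuit]
A \emph{circuit} is a connected, triangle-free plane graph $N$ of maximum degree at most three in which each node has one of three types. A \Zero{} node has degree one. A \Copy{} node has degree one, two, or three. A \Switch{} node has degree three, and one of its edges is its \emph{control}.

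A \emph{valid state} places a bit at each end of each edge so that
\begin{itemize}
\item the two bits on each edge differ;
\item the bit at a \Zero{} node is $0$, and the bits at a \Copy{} node are equal;
\item at a \Switch{} node, the control bit is $1$ or the other two bits are equal.
\end{itemize}
\end{definition}

\begin{lemma}\label{lma:circuit}
It is NP-hard to decide whether a circuit has a valid state.
\end{lemma}

\begin{proof}
Lichtenstein~\cite{licht} proved that satisfiability is NP-complete for formulas with at most three literals per clause whose variable--clause incidence graph is planar. We may assume that no clause repeats a variable. We may also assume that the incidence graph is connected, since two components can be linked by a clause $x\vee y\vee z$ with $z$ a new variable.

For the moment, allow each edge to demand either equal or different bits. Replace each variable by a path of \Copy{} nodes joined by equality edges, with one node for each occurrence, in the order given by the embedding. Replace a clause $\lambda_1\vee\dots\vee\lambda_j$ by a path of equality edges consisting of a \Zero{} node followed by $j-1$ \Switch{} nodes. For $i<j$, connect the control of the $i$th \Switch{} to the variable of $\lambda_i$ so that the control bit is the value of $\lambda_i$. Connect the remaining edge at the last node of the path to the variable of $\lambda_j$ so that its bit at that node is the negation of $\lambda_j$. All this can be done in the plane.

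If $\lambda_1,\dots,\lambda_{j-1}$ are false, then the bit $0$ travels along the path and forces $\lambda_j$ to be true. Conversely, if $\lambda_j$ is true, we put $0$ along the whole path. If $\lambda_j$ is false and some $\lambda_i$ is true, we change from $0$ to $1$ at the $i$th \Switch. So valid states exist exactly when the formula is satisfiable.

Finally, subdivide each equality edge by one \Copy{} node and each other edge by two, and let every new edge demand different bits. This gives an equivalent circuit.
\end{proof}

\subsection{Gates and Inverters}

\begin{definition}[Gate]
The \emph{gate} of a node is a cycle with one marked edge, called a \emph{port}, for each edge at the node. A \Zero{} gate is a $4$-cycle with port $e_0$. A \Copy{} gate is a $7$-cycle with ports among $e_0,e_2,e_4$. A \Switch{} gate is an $8$-cycle with ports $e_0,e_3,e_5$, where $e_0$ belongs to the control.
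\end{definition}

\begin{definition}[Inverter]
An \emph{inverter} is the union of two $7$-cycles $u_0\cdots u_6$ and $u'_0\cdots u'_6$, with $u_i=u_i'$ for $i\in\{0,1,2\}$ and no other common vertices. Its \emph{ports} are $u_4u_5$ and $u'_4u'_5$.
\end{definition}

\begin{lemma}\label{lma:inverter}
Let $I$ be an inverter. For either way of assigning the values $0$ and $1$ to its two ports, $H_I$ has a preimage with these values in which the diamonds of the ports are vertex-disjoint.
\end{lemma}

\begin{proof}
Start with $C_7^2$ on $\mathbb Z_7$. Add a path $4,x,y,z,0$ with three new vertices, and join $x,y,z$ to $2$. The triangles of this graph are $\{i,i+1,i+2\}$, which we assign to $u_i$, and
\[
\{2,4,x\},\quad\{2,x,y\},\quad\{2,y,z\},\quad\{2,z,0\},
\]
which we assign to $u_3',u_4',u_5',u_6'$. Two triangles share an edge exactly when their vertices are adjacent in $I$, and no edge lies in three triangles. So this is a preimage. The port $u_4u_5$ has value $1$ and its diamond is on $\{4,5,6,0\}$. The port $u_4'u_5'$ has value $0$ and its diamond is on $\{2,x,y,z\}$. Exchanging the two cycles gives the other assignment.
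\end{proof}

Given a circuit $N$, build a plane graph $D_N$ as follows. Draw each gate around its node. A gate has at most three ports, so after a reflection they appear in the same cyclic order as the edges at the node. Draw an inverter in a thin band along each edge of $N$, with both ports on its outer boundary, and identify these ports with the corresponding ports of the two gates.

The ports of a gate are vertex-disjoint, so $D_N$ has degrees two and three. It is connected, and its edges are covered by the gates and the $7$-cycles of the inverters. Call these the \emph{basic} cycles. Two basic cycles are either disjoint or meet in a path that misses at least two vertices of each, and no three basic cycles pairwise intersect.

It follows that each basic cycle $Z$ is a ring. A chord of $Z$ would lie on another basic cycle $Z'$, and then $Z$ would contain every vertex of $Z'$. An outside vertex with three neighbors on $Z$ would also lie on a basic cycle $Z'$, and then $Z$ would contain all other vertices of $Z'$. Moreover $D_N$ is triangle-free, since the edges of a triangle would have to lie on three different, pairwise intersecting basic cycles.

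\subsection{Assembling a Preimage}

\begin{lemma}\label{lma:assemble}
Let $D=D_N$. If $H_D$ has a preimage, then $N$ has a valid state. If $N$ has a valid state, then $H_D$ has a preimage in which the labels of any two incident edges are at distance less than $80$ in $H_D$.
\end{lemma}

\begin{proof}
Suppose that there is a preimage. By Observation~\ref{obs:share}, each port has the same value on its two basic cycles, and we take these values as the bits. The two cycles of an inverter have constant values by Corollary~\ref{cor:rings}(b), and these values differ by Observation~\ref{obs:share}. Corollary~\ref{cor:rings} gives the conditions at the nodes. So the state is valid.

Now fix a valid state. For each node $X$, Lemma~\ref{lma:suns} gives a preimage $G_X$ for its gate with the required values at the ports. For each edge $XY$ of $N$, Lemma~\ref{lma:inverter} gives such a preimage $G_{XY}$ for its inverter. We label each of these \emph{pieces} by the edges of $D^+$ incident with the gate or inverter. Different gates have disjoint sets of labels. A label of $G_{XY}$ outside its two port diamonds occurs in no other piece.

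Begin with the disjoint union of the graphs $G_X$. For each edge $XY$, glue on $G_{XY}$ by identifying its two port diamonds with the diamonds in $G_X$ and $G_Y$ that carry the same labels. The values agree, so by Observation~\ref{obs:share} the identifications can be made to preserve labels. Call the result $G$.

The two diamonds in $G_{XY}$ are disjoint, so no two vertices of $\bigcup_X G_X$ are identified and each piece embeds in $G$. Call a vertex of $G_{XY}$ \emph{private} if it is in neither diamond. Diamonds are induced, so each edge of $G_{XY}$ outside them has a private end or joins $G_X$ to $G_Y$. As $N$ is simple, such an edge coincides with no edge of another piece. Hence the labeling of $G$ is a bijection, and every piece is an induced subgraph of $G$.

Consider a triangle of $G$. If it contains a private vertex of $G_{XY}$, then it lies in $G_{XY}$. Otherwise its vertices lie in graphs $G_X$, and in at most two of them because $N$ is triangle-free. If it meets both $G_X$ and $G_Y$, then each of its vertices is an end of an edge between them, so the triangle lies in $G_{XY}$. Thus every triangle lies in a piece, and $G$ is a preimage.

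The edges at a vertex of $G$ all lie in one piece $G_{XY}$, or in one piece $G_X$ and the at most three pieces glued to it. Their labels therefore lie in a connected subgraph of $H_D$ with at most $16+3\cdot21=79$ vertices.
\end{proof}

\begin{theorem}\label{thm:planar}
Recognizing triangular line graphs is NP-complete for connected planar graphs of maximum degree four in which every edge lies in exactly one triangle.
\end{theorem}

\begin{proof}
The graph $D_N^+$ is connected, planar, and triangle-free, and its degrees are one and three. Its line graph $H_{D_N}$ is therefore of the stated kind; a plane drawing is obtained by placing a small triangle around each vertex of $D_N$. Apply Lemmas~\ref{lma:circuit} and~\ref{lma:assemble}.
\end{proof}

\section{Regular Graphs}

To make the instances regular we must remove the pendant edges of $D_N^+$ without knowing which preimage will be used. We do so by reflecting across them, following the reflection group construction of Davis~\cite{davis}.

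\begin{lemma}\label{lma:reflect}
From a circuit $N$ one can construct in polynomial time a connected, triangle-free cubic graph $D^*$ such that $H_{D^*}$ has a preimage if and only if $N$ has a valid state.
\end{lemma}

\begin{proof}
Let $D=D_N$. Greedily color the pendant edges of $D^+$ so that any two at distance at most $160$ in $H_D$ get different colors. Since $H_D$ has maximum degree four, the number $c$ of colors used is bounded by an absolute constant. For a pendant edge $p$, let $\varepsilon_p\in\mathbb Z_2^c$ be the unit vector of its color.

The vertex set of $D^*$ is $V(D)\times\mathbb Z_2^c$. An edge $e=uv$ of $D$ gives edges $(e,g)$ joining $(u,g)$ to $(v,g)$. A pendant edge $p$ at $u$ gives edges $(p,g)=(p,g+\varepsilon_p)$ joining $(u,g)$ to $(u,g+\varepsilon_p)$. This graph is cubic and connected. It is a subgraph of $D\bx Q_c$, so it is triangle-free.

In a preimage of $H_{D^*}$, the edges labeled $(e,0)$ with $e\in E(D^+)$ form a preimage of $H_D$. So $N$ has a valid state by Lemma~\ref{lma:assemble}.

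Conversely, given a valid state, let $G$ be the preimage from Lemma~\ref{lma:assemble}. For $x\in V(G)$, let $U_x$ be the span of the vectors $\varepsilon_p$ over the pendant labels $p$ of edges at $x$. If an edge $xy$ has label $e$, then the pendant labels at $x$ or $y$ all have different colors. Hence $U_x\cap U_y$ is $\{0,\varepsilon_e\}$ if $e$ is pendant, and is $\{0\}$ otherwise. It follows that
\[
f(e,g)=\{(x,g+U_x),\,(y,g+U_y)\}
\]
is well defined and injective on $E(D^*)$. It is a realization of $\cS_3(D^*)$.

A triangle of $G_f$ projects to a triangle $xyz$ of $G$, which belongs to some vertex $u$ of $D$. Its three cosets of $U_x,U_y,U_z$ pairwise intersect. Each coset is defined by prescribing some coordinates, and the prescriptions are pairwise consistent, so the cosets have a common element $g$. The triangle is then the facet of $(u,g)$. Thus $f$ is exact.
\end{proof}

\begin{theorem}\label{thm:regular}
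Let $k\ge2$. Recognizing $k$-anti-Gallai graphs is NP-complete for connected $2k$-regular graphs, and is polynomial for graphs of maximum degree less than $2k$.
\end{theorem}

\begin{proof}
The graph $D^*\bx Q_{k-2}$ is connected, triangle-free, and $(k+1)$-regular, so its line graph $H$ is connected and $2k$-regular. Its system is $\Sigma^{k-2}\cS_3(D^*)$. If $N$ has a valid state, then Lemmas~\ref{lma:reflect} and~\ref{lma:dictionary}(c) give a flag realization of $\cS_3(D^*)$. By Lemmas~\ref{lma:susp}(a) and~\ref{lma:dictionary}(a), $H$ is a $k$-anti-Gallai graph. Conversely, if $H$ is a $k$-anti-Gallai graph, then Lemmas~\ref{lma:dictionary}(b) and~\ref{lma:susp}(b) give an exact realization of $\cS_3(D^*)$, so $N$ has a valid state.

A $k$-clique lying in exactly $j$ cliques of size $k+1$ has degree $jk$ in $\Phi_{k,k+1}(G)$. So a graph of maximum degree less than $2k$ is a $k$-anti-Gallai graph if and only if each component is $K_1$ or $K_{k+1}$.
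\end{proof}

In particular, the degree in Theorem~\ref{thm:planar} is optimal unless $\mathrm{P}=\mathrm{NP}$. The two restrictions for $k=2$ cannot be combined either. The reason is the classical fact that induced nonseparating cycles of a plane graph bound faces (see Tutte~\cite{tutte}).

\begin{proposition}\label{prop:both}
Triangular line graphs can be recognized in polynomial time among planar $4$-regular graphs.
\end{proposition}

\begin{proof}
Components can be treated separately, so let $H=T(G)$ be connected, planar, and $4$-regular, where $G$ has no isolated vertices. Every edge of $G$ lies in exactly two triangles. If $G$ contains $K_4$, then $H$ is the octahedron $T(K_4)$. Otherwise the triangles of $H$ correspond to those of $G$, and $H=L(D)$, where $D$ is the cubic intersection graph of the triangles of $H$. A graph with a planar line graph is planar~\cite{sedlacek}, so we may fix a plane embedding of $D$.

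Each neighborhood in $G$ is a disjoint union of cycles. Splitting each vertex into one copy per cycle leaves $T(G)$ unchanged, so we may assume that $G$ triangulates a closed connected surface. The triangles around a vertex $x$ form an induced cycle $Z_x$ of $D$. Their union is a closed disc, whose complement in the surface is connected, so $D-V(Z_x)$ is connected. By the Jordan curve theorem, $Z_x$ bounds a face. Every edge of $D$ lies on two of the cycles $Z_x$, so these bound all the faces, and $G$ is the plane dual of $D$. It therefore suffices to compute this one candidate and test it.
\end{proof}

\section{Larger Cliques}\label{sec:larger}

The rings above work by forbidding unwanted triangles. When $\ell\geq k+2$ such triangles need not create adjacencies. We therefore construct systems that have a flag realization as soon as they have any realization.

\subsection{Bodies and Hinges}

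Let $\phi$ be a formula in conjunctive normal form with three literals per clause. Replace each variable $x$ by three variables $x_1,x_2,x_3$, using $x_i$ in the $i$th position of every clause. Add the six clauses on $x_1,x_2,x_3$ that exclude their nonconstant assignments. We may thus assume that the variables form three classes $V_1,V_2,V_3$, that each clause has exactly one literal from each class, and that every variable occurs.

For each literal $\lambda$, take a set $W_\lambda$ of three vertices. For $i\in\{1,2,3\}$, let $F_i$ be the graph whose vertices are the clauses and the elements of the sets $W_\lambda$ with $\lambda$ a literal of class $i$. Its edges join $W_x$ completely to $W_{\overline x}$ for each $x\in V_i$, and join each clause to all of $W_\lambda$, where $\lambda$ is its literal of class $i$. Let $F$ be $F_1\cup F_2\cup F_3$ together with a new path $stu$ and an edge from $s$ to every clause. The graph $F$ is triangle-free.

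\begin{definition}[Bodies]
Let $B_0,B_1,B_2,B_3$ be disjoint copies of the subgraphs of $F$ induced by
\[
V(F_1)\cup\{s,t,u\},\quad V(F_1\cup F_2)+s,\quad V(F_2\cup F_3)+s,\quad V(F_3)\cup\{s,t,u\},
\]
respectively. The copy of an edge $e$ in $B_j$ has the \emph{name} $e^j$. All these names are distinct, except that $(st)^0=(st)^3$ and $(tu)^0=(tu)^3$. For each edge $e$ of each $F_i$, take also a \emph{hinge}: a path with two edges, named $e^{i-1}$ and $e^i$. The graphs $B_j$ and the hinges are the \emph{bodies}.
\end{definition}

Each body $B$ is a connected $2$-system, with its vertices as points and its edges as blocks. So $\Sigma B$ is a $3$-system that has a point for each edge of $B$. Let $\cS_\phi$ be the union of the systems $\Sigma B$, in which points that come from edges with the same name are identified. This is a connected $3$-system of polynomial size.

\begin{lemma}\label{lma:gap}
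If $\cS_\phi$ has a realization, then $\phi$ is satisfiable. If $\phi$ is satisfiable, then $\cS_\phi$ has a flag realization.
\end{lemma}

\begin{proof}
Let $g$ be a realization. By Lemma~\ref{lma:susp}(b), each body has an injective map on its vertices that sends every edge to the pair assigned by $g$ to its name. Write $f_j$ for this map on $B_j$. Since $B_0$ and $B_3$ share the names of $st$ and $tu$, we have $f_0(s)=f_3(s)$. For an edge $e$ of $F_i$, its hinge shows that the distinct pairs $g(e^{i-1})$ and $g(e^i)$ intersect.

Call a vertex $v$ of $F_i$ \emph{$i$-tied} if $f_{i-1}(v)=f_i(v)$. In $F_i$ we have two facts.
\begin{enumerate}
\item No edge has two $i$-tied ends, since $g(e^{i-1})\ne g(e^i)$.
\item A vertex $v$ that is not $i$-tied has at most two neighbors that are not $i$-tied. Indeed, such a neighbor $w$ satisfies $f_i(w)=f_{i-1}(v)$ or $f_{i-1}(w)=f_i(v)$, and each equation has at most one solution.
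\end{enumerate}
By the first fact, for each $x\in V_i$ one of $W_x,W_{\overline x}$ has no $i$-tied vertex. Choose such a set and declare its literal false. Suppose that a clause $C$ has three false literals. By the second fact, $C$ is $i$-tied for $i=1,2,3$, so $f_0(C)=f_3(C)$. Then $g((sC)^0)=g((sC)^3)$, contrary to injectivity. Hence $\phi$ is satisfied.

Conversely, fix a satisfying assignment. Form a graph $G$ from $B_0,\dots,B_3$ by making the following identifications. Identify the path $stu$ in $B_0$ with its copy in $B_3$. For $i=1,2,3$, identify the copies in $B_{i-1}$ and $B_i$ of
\begin{itemize}
\item each vertex of $W_\lambda$, where $\lambda$ is a true literal of class $i$, and
\item each clause whose literal of class $i$ is false.
\end{itemize}
Only copies of the same vertex of $F$ are identified, so $G$ has a homomorphism to $F$. This shows that $G$ is triangle-free. Since $B_j$ maps isomorphically onto an induced subgraph of $F$, it also shows that $B_j$ is an induced subgraph of $G$.

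For each edge $e$ of $F_i$, the copies of exactly one end are identified between $B_{i-1}$ and $B_i$. So $e^{i-1}$ and $e^i$ form a path in $G$, which is an induced copy of the hinge. The four copies of an edge $sC$ are distinct: only the copies of $s$ in $B_0$ and $B_3$ coincide, and the copies of $C$ in these two bodies differ because $C$ has a true literal. Hence different names denote different edges of $G$.

For each body, add two new nonadjacent vertices joined to all vertices of its copy in $G$. As in Lemma~\ref{lma:susp}(a), this defines a realization of $\cS_\phi$. A clique contains at most one new vertex, and the rest of it is at most an edge of $G$. Since the bodies are induced and cover $G$, every clique lies in a facet.
\end{proof}

\begin{corollary}\label{cor:gap}
For each $r\ge3$, the connected $r$-system $\Sigma^{r-3}\cS_\phi$ has a flag realization if $\phi$ is satisfiable, and has no realization otherwise.
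\end{corollary}

\begin{proof}
Combine Lemmas~\ref{lma:susp} and~\ref{lma:gap}.
\end{proof}

\subsection{The $k$-in-$\ell$ Operators}

\begin{theorem}\label{thm:kl}
Let $k$ and $\ell$ be positive integers. Recognizing $k$-in-$\ell$ graphs is NP-complete if $2\le k<\ell$, and is polynomial otherwise.
\end{theorem}

\begin{proof}
If $\ell\le k$, the $k$-in-$\ell$ graphs are the edgeless graphs. If $k=1<\ell$, they are the graphs in which every edge lies in an $\ell$-clique. Theorem~\ref{thm:regular} covers $\ell=k+1\geq3$. So let $k\ge2$ and $\ell\ge k+2$, and take the $(k+1)$-system $\cS=\Sigma^{k-2}\cS_\phi$.

Build a graph $H$ from the points of $\cS$. For each block $\beta$, add two disjoint sets $P_\beta$ and $P'_\beta$, each of $\binom{\ell}{k}-k-1>0$ new vertices, and make $\beta\cup P_\beta$ and $\beta\cup P'_\beta$ cliques.

Suppose that $\phi$ is satisfiable, and let $f$ be a flag realization of $\cS$. Form $G$ from $G_f$ by extending each facet to an $\ell$-clique twice, each time with $\ell-k-1$ new vertices. The graph $G_f$ has no $\ell$-clique, so these are the only $\ell$-cliques of $G$. The $k$-cliques of $G$ are the sets $f(p)$ and the $k$-subsets of these $\ell$-cliques that contain a new vertex. Hence $\Phi_{k,\ell}(G)\cong H$.

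Conversely, suppose that $H=\Phi_{k,\ell}(G)$. A vertex of $P_\beta$ is not isolated, so it is a $k$-subset of some $\ell$-clique $K$ of $G$. The $\binom\ell k$ subsets of $K$ of size $k$ all lie in the closed neighborhood $\beta\cup P_\beta$ of that vertex, so they fill it. Likewise $\beta\cup P'_\beta$ consists of the $k$-subsets of an $\ell$-clique $K'$. Then $K\cap K'$ has exactly $k+1$ subsets of size $k$, namely the points of $\beta$, and so $|K\cap K'|=k+1$. Thus the $k$-cliques corresponding to the points give a realization of $\cS$. By Corollary~\ref{cor:gap}, $\phi$ is satisfiable.
\end{proof}

\section{Gallai Graphs}

Every graph is an induced subgraph of a Gallai graph (see~\cite{jlr}), so our arguments must take the whole input into account. We use one local fact.

\begin{observation}\label{obs:core}
If two or more $k$-cliques are pairwise adjacent in $\Gamma_k(G)$, then they have $k-1$ vertices in common.
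\end{observation}

Indeed, let $A$ and $B$ be adjacent. A common neighbor that does not contain $A\cap B$ would contain both elements of the symmetric difference of $A$ and $B$, and these are nonadjacent in $G$.

\subsection{The Case $k\ge3$}

\begin{lemma}\label{lma:kgallai}
For each $k\ge3$, recognizing $k$-Gallai graphs is NP-hard, even for connected graphs.
\end{lemma}

\begin{proof}
Take the $k$-system $\cS=\Sigma^{k-3}\cS_\phi$, and let $h$ be one more than its number of blocks. The graph $H$ has a vertex for each block, and $h$ new vertices for each point. For each point $p$, its new vertices and the blocks containing $p$ form a clique $M_p$. There are no other edges. The graph $H$ is connected because $\cS$ is.

Suppose that $f$ is a flag realization of $\cS$. Form $G$ from $G_f$ by adding, for each point $p$, a set of $h$ vertices with neighborhood $f(p)$. Then $G$ has no $(k+1)$-clique. Its $k$-cliques are the facets and one clique for each added vertex. Two of them share $k-1$ vertices exactly when they contain a common set $f(p)$. Hence $\Gamma_k(G)\cong H$.

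Conversely, let $H=\Gamma_k(G)$, and let $f(p)$ be the $(k-1)$-set common to the members of $M_p$. Suppose that $f(p)=f(q)=A$ with $p\ne q$. Write the new vertices of $M_p$ and $M_q$ as $A+x_i$ and $A+y_j$, where $1\le i,j\le h$. The adjacencies in $H$ show that the $x_i$ and $y_j$ induce $K_{h,h}$ in $G$. For a fixed $z\in A$, the $k$-cliques $A-z+x_i+y_j$ then induce $K_h\bx K_h$ in $H$. Each of them has two nonadjacent neighbors, so each is a block and not a new vertex. But there are fewer than $h$ blocks.

Hence $f$ is injective. The $k$-clique of a block $\beta$ contains the $k$ distinct sets $f(p)$ with $p\in\beta$, so $f$ is a realization. Corollary~\ref{cor:gap} completes the proof.
\end{proof}

\subsection{The Case $k=2$}

Colbourn~\cite{colbourn}, building on Holyer~\cite{holyer}, proved that it is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles. Let $R$ be a tripartite graph with $m$ edges. After adding isolated vertices, we may assume that $V(R)=\{n+1,\dots,2n\}$ with $n\ge9$. Let $J_a$ be $K_a$ minus an edge, so that its complement $\overline{J_a}$ has exactly one edge.

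\begin{definition}[Product Gadgets]
The graph $H^R$ is the disjoint union of $m$ isolated vertices and one copy of $J_a\bx J_b$ for each edge $ab$ of $R$.
\end{definition}

\begin{lemma}\label{lma:sides}
Suppose that $H^R=\Gamma(G)$. Then the component belonging to an edge $ab$ of $R$ consists of all the edges between two completely joined, disjoint sets $A,B\subseteq V(G)$ with $G[A]\cong\overline{J_a}$ and $G[B]\cong\overline{J_b}$.
\end{lemma}

\begin{proof}
Write the edges of $G$ in this component as $e_{ij}$, with $i\in V(J_a)$ and $j\in V(J_b)$. For fixed $i$, the edges $e_{ij}$ form two cliques of $\Gamma(G)$ with at least two common members. By Observation~\ref{obs:core}, they all have a common end $x_i$. Similarly, for fixed $j$ they have a common end $y_j$.

Suppose that $x_i=y_j=z$ for some $i,j$. Let $i'$ be a neighbor of $i$, and $j'$ a neighbor of $j$. The edges $e_{ij'}$ and $e_{i'j}$ both contain $z$ and are nonadjacent in $\Gamma(G)$, so they lie in a triangle. The edge $e_{i'j'}$ is adjacent to both, so it meets both and is not the third side of that triangle. Hence it contains $z$. Now $e_{i'j}$ and $e_{i'j'}$ both contain $z$, so $x_{i'}=z$. As $J_a$ is connected, every edge of the component contains $z$.

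Write $e_{ij}=zw_{ij}$. Then the vertices $w_{ij}$ induce the complement of $J_a\bx J_b$ in $G$. Partition $J_a$ into cliques $I,I'$, and $J_b$ into cliques $K,K'$, each with at least $n/2$ vertices. For $(i,j,i',j')\in I\times K\times I'\times K'$, the pair $w_{ij}w_{i'j'}$ is an edge of $G$. Changing one of the four indices gives an adjacent vertex of $\Gamma(G)$. So $\Gamma(G)$ has a connected subgraph with at least $n^4/16>4n^2$ vertices. No component of $H^R$ is so large.

Therefore $x_i\ne y_j$ and $e_{ij}=x_iy_j$ for all $i,j$. The $x_i$ are distinct, as are the $y_j$, and the adjacencies in the component show that they induce $\overline{J_a}$ and $\overline{J_b}$.
\end{proof}

We call $A$ and $B$ the \emph{sides} of the component, and we call the unique edge inside a side its \emph{mark}. The next proof uses Gallai's observation~\cite{gallai} that a component of $\Gamma(G)$ spans a homogeneous set of $G$.

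\begin{lemma}\label{lma:decomp}
The graph $H^R$ is a Gallai graph if and only if the edges of $R$ can be partitioned into triangles.
\end{lemma}

\begin{proof}
The Gallai graph of the join of $\overline{J_a}$, $\overline{J_b}$, and $\overline{J_c}$ is the disjoint union of $J_a\bx J_b$, $J_b\bx J_c$, $J_a\bx J_c$, and three isolated vertices. Given a partition into triangles, take one such join for each triangle $abc$. Their disjoint union has Gallai graph $H^R$.

Conversely, let $H^R=\Gamma(G)$. In what follows, components are the $m$ nontrivial components. Consider one with sides $A$ and $B$. We claim that
\begin{equation}\label{eq:module}
\text{a vertex outside $A\cup B$ with a neighbor in $A\cup B$ is adjacent to all of $A\cup B$.}
\end{equation}
Let $w\notin A\cup B$ be adjacent to $x\in A$. For $y\in B$, the edge $wx$ is not in the component of $xy$, so $wy$ is an edge. Thus $w$ is adjacent to all of $B$, and by symmetry to all of $A$. This proves~\eqref{eq:module}. In particular, the two ends of a mark have the same closed neighborhood, so every mark is an isolated vertex of $\Gamma(G)$.

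Suppose that two different components, with sides $A,B$ and $A',B'$, are such that $A$ and $A'$ have the same mark $e$. No vertex of $A'$ is adjacent to both ends of $e$, so $A'$ is disjoint from $B$. Every vertex of $B$ has a neighbor in $A'$, so it is adjacent to all of $A'$, either by~\eqref{eq:module} or because it lies in $B'$. A vertex of $A'\setminus A$ would thus have a neighbor in $B$, and by~\eqref{eq:module} would be adjacent to both ends of $e$. Hence $A'\subseteq A$, and by symmetry $A=A'$.

The two components have no edge of $G$ in common, so $B$ and $B'$ are disjoint. By~\eqref{eq:module}, $B$ is completely joined to $B'$. The edges between $B$ and $B'$ induce the connected graph $J_{|B|}\bx J_{|B'|}$ in $\Gamma(G)$. Any other vertex of $G$ with a neighbor in $B\cup B'$ is adjacent to all of $B\cup B'$: this is clear for vertices of $A$, and otherwise follows by applying~\eqref{eq:module} to both components. So these edges form a third component, with sides $B$ and $B'$. The sizes $|A|,|B|,|B'|$ are therefore the vertices of a triangle in $R$.

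If three components had the same mark, we would obtain a $K_4$ in $R$, which is tripartite. So each mark belongs to at most two components. There are $m$ components, each with two marks, and there are at most $m$ marks. Hence each mark belongs to exactly two components.

Call two components partners if they share a mark. Each component has exactly two partners, one for each side. We showed that any two partners belong to a triple of mutual partners corresponding to a triangle of $R$. These triples partition the components, and so the triangles partition $E(R)$.
\end{proof}

\begin{theorem}\label{thm:gallai}
For every $k\ge2$, recognizing $k$-Gallai graphs is NP-complete. In particular, recognizing Gallai graphs is NP-complete.
\end{theorem}

\begin{proof}
The graph $H^R$ has polynomial size, so Lemma~\ref{lma:decomp} gives the case $k=2$. Lemma~\ref{lma:kgallai} gives the rest.
\end{proof}

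The token sliding graph $\mathsf{TS}_k(G)$ of~\cite{ah} has the independent $k$-sets of $G$ as vertices, two being adjacent when their symmetric difference is an edge of $G$. It equals $\Gamma_k(\overline G)$.

\begin{corollary}
For every $k\ge2$, it is NP-complete to decide whether a graph is isomorphic to $\mathsf{TS}_k(G)$ for some $G$.
\end{corollary}

\section{Conclusion}

The complexity of recognition is now known for every operator $\Phi_{k,\ell}$ and $\Gamma_k$. For $k$-anti-Gallai graphs, hardness begins at the first degree that allows two $(k+1)$-cliques of a preimage to share $k$ vertices. Two finer questions are not answered here. The reduction of Section~\ref{sec:larger} does not bound the degree, so we do not know the least maximum degree at which recognizing $k$-in-$\ell$ graphs becomes hard when $\ell\ge k+2$. Also, our hard instances for Gallai graphs are disconnected, unlike those for $k\ge3$. Since the components of a Gallai graph need not be Gallai graphs, the complexity for connected inputs is a separate problem.

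\begin{thebibliography}{99}

\bibitem{aeghs} P.~Anand, H.~Escuadro, R.~Gera, S.~G. Hartke, and D.~Stolee. On the hardness of recognizing triangular line graphs. \emph{Discrete Math.} 312 (2012). arXiv:1007.1178.

\bibitem{ah} D.~Avis and D.~A. Hoang. On reconfiguration graphs of independent sets under token sliding. arXiv:2203.16861.

\bibitem{colbourn} C.~J. Colbourn. The complexity of completing partial Latin squares. \emph{Discrete Appl. Math.} 8 (1984), 25--30.

\bibitem{davis} M.~W. Davis. Groups generated by reflections and aspherical manifolds not covered by Euclidean space. \emph{Ann. of Math.} 117 (1983), 293--324.

\bibitem{dimarco} N.~Di Marco, A.~Frosini, W.~L. Kocay, E.~Pergola, and L.~Tarsissi. Structure and complexity of 2-intersection graphs of 3-hypergraphs. \emph{Algorithmica} 85 (2023).

\bibitem{gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

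\bibitem{hoang} D.~A. Hoang. Token-sliding realizability for complements, Cartesian-products, and grid graph families. arXiv:2606.03765.

\bibitem{holyer} I.~Holyer. The NP-completeness of some edge-partition problems. \emph{SIAM J. Comput.} 10 (1981), 713--717.

\bibitem{jarrett} E.~B. Jarrett. On iterated triangular line graphs. In \emph{Graph Theory, Combinatorics, and Algorithms}, Wiley, 1995.

\bibitem{jlr} F.~Joos, V.~B. Le, and D.~Rautenbach. Forests and trees among Gallai graphs. arXiv:1312.3072.

\bibitem{lbt} A.~Lakshmanan S., Cs.~Bujt\'as, and Zs.~Tuza. Generalized line graphs: Cartesian products and complexity of recognition. \emph{Electron. J. Combin.} 22(3) (2015), P3.33.

\bibitem{le} V.~B. Le. Gallai graphs and anti-Gallai graphs. \emph{Discrete Math.} 159 (1996), 179--189.

\bibitem{lehot} P.~G.~H. Lehot. An optimal algorithm to detect a line graph and output its root graph. \emph{J. ACM} 21 (1974), 569--575.

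\bibitem{licht} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11 (1982), 329--343.

\bibitem{prisner} E.~Prisner. \emph{Graph Dynamics}. Longman, 1995.

\bibitem{rouss} N.~D. Roussopoulos. A $\max\{m,n\}$ algorithm for determining the graph $H$ from its line graph $G$. \emph{Inform. Process. Lett.} 2 (1973), 108--112.

\bibitem{sedlacek} J.~Sedl\'a\v{c}ek. Some properties of interchange graphs. In \emph{Theory of Graphs and its Applications}, Prague, 1964, 145--150.

\bibitem{tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13 (1963), 743--767.

\end{thebibliography}

\end{document}
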